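\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\sll}{\mathfrak{sl}}
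\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}

\title[Compact realizations of embedding tensors]{Compact realizations of embedding tensors and the classification of Leibniz parallelisable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study which compact manifolds can give rise to an embedding tensor. We first show that the Killing fields of a compact semisimple homogeneous space satisfy quadratic relations only along factors that are round spheres or Lie groups. Then we deduce a sphere theorem for Lie-Leibniz triples acting on closed manifolds, valid for every duality algebra and in every dimension. As applications, we classify the closed simply connected Leibniz parallelisable spaces of eleven-dimensional, type IIA and type IIB supergravity, for truncations to at least four dimensions without trombone gauging. There are exactly five, seven and three of them. For an arbitrary closed internal space, we show that the universal cover is a product of at most two spheres and a contractible manifold, and that the Levi factor of the gauge algebra belongs to a short explicit list.
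\end{abstract}

\subjclass[2020]{17A32, 53C30, 53D18, 83E50}
\keywords{embedding tensor, Lie-Leibniz triple, Leibniz parallelisation, section condition, consistent truncation, homogeneous space}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a representation of a Lie algebra $\g$. A linear map $T:V\to\g$ is an embedding tensor when $[Tu,Tv]=T(Tu\cdot v)$ for all $u,v\in V$. Such a map makes $V$ a Leibniz algebra, and in supergravity it specifies a gauged theory. Kotov and Strobl \cite{KS} constructed its tensor hierarchy as an $L_\infty$-algebra, and Sheng, Tang and Zhu \cite{STZ} developed its cohomology, deformation theory and homotopy theory. The supergravity example in \cite{STZ}, the projection $\wedge^2\R^8\oplus\wedge^2(\R^8)^*\to\so(8)$, has a geometric origin: it comes from eleven-dimensional supergravity on $S^7$. It is natural to ask which other compact manifolds produce embedding tensors in this way.

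This is the old problem of finding all maximally supersymmetric consistent truncations. Lie groups always give one \cite{SS}, a few spheres give one, and a general coset space is not expected to \cite{CGLP}. Obstructions were known for particular Einstein backgrounds \cite{HMP}. Lee, Strickland-Constable and Waldram \cite{LSW}, and Hohm and Samtleben \cite{HS}, explained the known examples by a single structure. It is called a \emph{Leibniz parallelisation}: a global frame of the exceptional tangent bundle whose structure functions are constant and form an embedding tensor. A closed manifold with such a frame is homogeneous \cite{GMPW,LSW}. Inverso \cite{Inv} found the algebraic conditions under which a given embedding tensor comes from a frame, and these were refined in \cite{BHVW,BHVW2,HV,HaSa,HMVW}. Those criteria test one embedding tensor and one subalgebra at a time. They do not say which manifolds occur. The classification was proposed as a goal by Bugden, Hul\'ik, Valach and Waldram \cite{BHVW}, and to our knowledge it has remained open.

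In this article, we solve this problem for closed simply connected manifolds, and we describe the universal cover of every other closed example. We isolate three properties of a parallelisation. The Leibniz algebra acts transitively, the action preserves a volume, and the cotangent spaces lie in a fixed cone $X\subset V^*$ defined by quadratic equations. The last property is the section condition. We call such an action a \emph{realization} (Section \ref{sec:real}). We prove that the universal cover of any closed realization has the form
\[
S^{p_1}\times\dots\times S^{p_a}\times G/L\times B,\qquad p_1+\dots+p_a+\dim G\le n(X).
\]
Here $G$ is a compact simply connected Lie group, $B$ is contractible, and $n(X)$ is the largest dimension of a linear subspace of $X$ (Theorem \ref{thm:sphere}). The inequality counts $\dim G$, and not $\dim G/L$. So a simply connected realization of dimension $n(X)$ is a product of spheres and a Lie group. This explains, independently of the duality algebra, why spheres and groups are the examples that were found.

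In Section \ref{sec:class} we apply this to maximal supergravity in $11-n$ dimensions, $3\le n\le7$. Let $M$ be a closed connected manifold.
\begin{enumerate}
\item If $M$ is simply connected, it has a Leibniz parallelisation if and only if it appears in the following table (Theorem \ref{thm:class}).
\[
\begin{array}{l|l}
\text{eleven dimensions}& S^3,\ \ S^4,\ \ S^3\times S^3,\ \ S^3\times S^4,\ \ S^7\\[2pt]
\text{IIA, with or without mass}& S^2,\ \ S^3,\ \ S^4,\ \ S^2\times S^3,\ \ S^2\times S^4,\ \ S^3\times S^3,\ \ S^6\\[2pt]
\text{IIB}& S^3,\ \ S^5,\ \ S^3\times S^3
\end{array}
\]
\item If $M$ has a Leibniz parallelisation and any fundamental group, its universal cover is a product of at most two spheres and a contractible manifold. The Levi factor of the gauge algebra $T(V)$ belongs to an explicit list (Theorem \ref{thm:cover}).
\end{enumerate}
No metric, flux or symmetry is fixed in advance, and the gauge algebra may be noncompact and non-reductive. We do assume that $T$ takes values in $\mathfrak e_{n(n)}$. This excludes the trombone gaugings, which have no action principle. The examples in the table come from known constructions. What is new is that there are no others.

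Two ideas come from outside the theory of embedding tensors. The recurrence argument in Section \ref{sec:structure} is the one used to prove Borel's density theorem \cite{Dani}. In Section \ref{sec:killing} we turn a quadratic relation among Killing fields into a $3$-form, and apply the skew-torsion holonomy theorem of Olmos and Reggiani \cite{OR} and Nagy \cite{Nagy}. For irreducible symmetric spaces, this link and the exceptional role of spheres and groups appear in the work of Eastwood and Leistner on Killing tensors \cite{EL}. We need a splitting theorem for arbitrary homogeneous spaces of compact semisimple groups, and we prove one.

\section{Embedding tensors, section conditions and Leibniz parallelisations}\label{sec:real}

In this section, we first define realizations of Lie-Leibniz triples. Then we show that Leibniz parallelisations provide realizations, and we construct all the entries of the table above. Lie algebras and representations are real and finite-dimensional, and manifolds are connected.

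\subsection{Realizations of Lie-Leibniz triples}

A {\bf Lie-Leibniz triple} $(\g,V,T)$ consists of a Lie algebra, a representation and an embedding tensor \cite{STZ}. Its Leibniz bracket is $[u,v]_T=Tu\cdot v$, and its {\bf gauge algebra} is $T(V)$.

A {\bf quadratic cone} $X\subset V^*$ is the common zero set of a family of quadratic forms. A linear subspace contained in $X$ is called {\bf null}. We write $n(X)$ for the largest dimension of a null subspace.

\begin{defi}\label{def:real}
A {\bf realization} of $(\g,V,T)$ on a manifold $M$, with respect to a quadratic cone $X\subset V^*$, is a linear map $\rho$ from $V$ to the vector fields on $M$ such that
\begin{enumerate}
\item[(i)] $\rho[u,v]_T=[\rho u,\rho v]$ for all $u,v\in V$;
\item[(ii)] for each $x\in M$, the evaluation $\rho_x:V\to T_xM$ is onto, and $N_x:=\rho_x^*(T_x^*M)$ is null;
\item[(iii)] the vector fields $\rho u$ preserve a common smooth positive density.
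\end{enumerate}
We denote the Lie algebra $\rho(V)$ by $\fa$, and regard $\fa^*$ as a subspace of $V^*$.
\end{defi}

\begin{ex}\label{ex:basic}
Let $V=\g$ and $T=\mathrm{Id}$. The left-invariant vector fields on a compact Lie group form a realization with $X=V^*$. The rotations of $S^p$, $p\ge4$, form a realization of $\so(p+1)=\wedge^2\R^{p+1}$, where $X$ is the cone of decomposable bivectors and $N_y=y\wedge\R^{p+1}$. In both cases $\dim M=n(X)$. This equality is preserved by products of realizations.
\end{ex}

\begin{lem}\label{lem:lift}
For a realization and a semisimple subalgebra $\fk\subset\fa$, there is a homomorphism $\sigma:\fk\to\g$ such that $\rho(\sigma(\xi)\cdot v)=[\xi,\rho v]$ for all $\xi\in\fk$ and $v\in V$.
\end{lem}

\begin{proof}
Both $T$ and $\rho$ preserve brackets, so $\fd=\{(Tu,\rho u):u\in V\}$ is a Lie subalgebra of $\g\oplus\fa$. It maps onto $\fa$, and $\fk$ lifts to $\fd$ by Levi's theorem. Let $\sigma$ be the first component of the lift. The required identity is Definition \ref{def:real}(i).
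\end{proof}

\subsection{Leibniz parallelisations}\label{sec:exc}

Let $3\le n\le7$, let $\g=\mathfrak e_{n(n)}$, and let $V$ be the representation below. Let $X\subset V^*$ be the cone of highest weight vectors. It is a quadratic cone, and we denote by $\cQ$ the $\g$-module of quadratic forms vanishing on it.
\[
\begin{array}{c|ccccc}
n&3&4&5&6&7\\ \hline
\g&\sll_3(\R)\oplus\sll_2(\R)&\sll_5(\R)&\so(5,5)&\mathfrak e_{6(6)}&\mathfrak e_{7(7)}\\
V&(\mathbf 3,\mathbf 2)&\mathbf{10}&\mathbf{16}&\mathbf{27}&\mathbf{56}\\
\dim\cQ&3&5&10&27&133
\end{array}
\]
For $n=6$ we have $\cQ\cong V^*$. We use the following standard description of the solutions of the section condition. See \cite{LM} for linear subspaces of these cones, and \cite{CSW,BHVW,BHVW2,HMVW} for the decompositions.

\begin{enumerate}
\item[(S1)] A maximal null subspace has dimension $n$ ({\bf type M}) or $n-1$ ({\bf type IIB}). A null subspace of dimension $n-2$ lies in exactly one of each type.
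\item[(S2)] If $N$ is of type M, a Levi subalgebra of its stabilizer in $\g$ is $\sll(N)$, and under it
\[
V^*=N\oplus\wedge^2N^*\oplus\wedge^5N^*\oplus(N^*\otimes\wedge^7N^*).
\]
If $U\subset N$ has codimension $2$ and annihilator $U^\perp\subset N^*$, the type IIB subspace containing $U$ is $U\oplus\wedge^2U^\perp$.
\item[(S3)] If $N$ is of type IIB, a Levi subalgebra of its stabilizer is $\sll(N)\oplus\sll_2(\R)$, and under it
\[
V^*=N\oplus(\R^2\otimes N^*)\oplus\wedge^3N^*\oplus(\R^2\otimes\wedge^5N^*)\oplus(N^*\otimes\wedge^6N^*).
\]
\end{enumerate}
By the Levi--Malcev theorem, any semisimple subalgebra stabilizing $N$ lies in such a Levi subalgebra.

An {\bf exceptional tangent bundle} \cite{CSW,CFPSW} is a vector bundle $E\to M$ with fibre $V$ and structure group $E_{n(n)}\times\R^+$. Writing $\Lambda^k=\wedge^kT^*M$, it has one of the local forms
\[
\begin{array}{lll}
\text{M}:&TM\oplus\Lambda^2\oplus\Lambda^5\oplus(\Lambda^1\otimes\Lambda^7),&\dim M=n,\\[2pt]
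\text{IIA}:&TM\oplus\Lambda^1\oplus\Lambda^5\oplus(\Lambda^1\otimes\Lambda^6)\oplus\Lambda^{\rm even},&\dim M=n-1,\\[2pt]
\text{IIB}:&TM\oplus\Lambda^1\oplus\Lambda^5\oplus(\Lambda^1\otimes\Lambda^6)\oplus\Lambda^{\rm odd},&\dim M=n-1.
\end{array}
\]
These are glued by coordinate changes, unipotent gauge transformations and, in type IIB, constant elements of $\mathrm{SL}_2(\R)$. Let $\pi:E\to TM$ be the projection. In the three cases $\pi^*(T^*_xM)$ is, respectively, a subspace of type M, a hyperplane in a subspace of type M, and a subspace of type IIB. The sections of $E$ carry a Leibniz bracket, which $\pi$ sends to the bracket of vector fields. Locally it has the form
\begin{equation}\label{eq:dorf}
[e,e']=\mathcal L_{\pi e}\,e'+\nu(e)e',
\end{equation}
where $\nu(e)$ is a nilpotent endomorphism of $E$. It is built from the exterior derivatives of the form components of $e$, the fluxes and the Romans mass.

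\begin{defi}[\cite{LSW}]
A {\bf Leibniz parallelisation} of $M$, of type M, IIA or IIB, is a global frame $u\mapsto e_u$ $(u\in V)$ of the $E_{n(n)}\times\R^+$-structure of such a bundle, satisfying $[e_u,e_v]=e_{Tu\cdot v}$ for a linear map $T:V\to\g$.
\end{defi}

The Leibniz identity implies that $T$ is an embedding tensor, since $V$ is faithful.

\begin{pro}\label{pro:real}
For a Leibniz parallelisation, $\rho u=\pi(e_u)$ is a realization of $(\g,V,T)$ with $n(X)=n$. The Lie algebras $T(V)$ and $\fa$ have isomorphic Levi factors.
\end{pro}

\begin{proof}
Conditions (i) and (ii) are the properties of $\pi$ recalled above. The local forms of $E$ give $|\det E|\cong|\det T^*M|^{c}$ with $c=\dim V/(9-n)\ne0$. By \eqref{eq:dorf}, the operator $[e_u,\cdot\,]$ acts on this line bundle as $\mathcal L_{\rho u}$. It annihilates the determinant of the frame, because $\tr(Tu)=0$. The $c$-th root of this determinant is an invariant density.

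Let $\fd$ be as in the proof of Lemma \ref{lem:lift}. The kernel of $\fd\to\fa$ is $T(\ker\rho)$, which consists of nilpotent operators by \eqref{eq:dorf}. The kernel of $\fd\to T(V)$ is $\rho(\ker T)$, which is central in $\fa$. Both kernels are solvable, and the last assertion follows.
\end{proof}

\begin{ex}[groups and spheres]\label{ex:known}
Left-invariant tensors parallelise $S^3$ and $S^3\times S^3$ in all three types \cite{SS,LSW}. Parallelisations of $S^4$ and $S^7$ in type M, and of $S^5$ in type IIB, are given in \cite{LSW}. Parallelisations of $S^2$, $S^4$ and $S^6$ in type IIA are given in \cite{CFPSW}.
\end{ex}

\begin{ex}[$S^3\times S^4$]\label{ex:34}
We use the following criterion for $n=7$ \cite{HMVW}; see also \cite{Inv}. Let $T$ be an embedding tensor in $\mathbf{912}\subset V^*\otimes\g$, and let $I$ be the span of all $[u,u]_T$. Let $U\supset I$ be a subalgebra whose annihilator is of type M. Then the homogeneous space of the pair of Lie algebras $(V/I,U/I)$, when it exists, has a parallelisation of type M with embedding tensor $T$. (The closed $1$-form twist allowed in \cite{HMVW} can be scaled away on a simply connected space.)

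Write $V=\wedge^2\R^8\oplus\wedge^2(\R^8)^*$ and $\R^8=P_5\oplus P_3$, with $\dim P_k=k$. Let $\theta:\R^8\to(\R^8)^*$ and $\eta:(\R^8)^*\to\R^8$ be Euclidean forms on $P_5$ and on $P_3^*$, extended by zero. Regard $(\beta,\gamma)\in V$ as a pair of skew maps and put
\[
T(\beta,\gamma)=\beta\theta+\eta\gamma\in\sll_8(\R)\subset\g.
\]
This is one of the dyonic embedding tensors in $\mathbf{912}$ \cite{IST}. Its image preserves $P_3$. The actions on $\R^8/P_3$ and $P_3$ give a homomorphism $V\to\so(5)\oplus\so(3)$, which is the projection onto $\wedge^2P_5\oplus\wedge^2P_3^*$. Let $U$ be the preimage of $\so(4)\oplus0$. Its annihilator is $(y\wedge P_5^*)\oplus\wedge^2P_3$ for some $0\ne y\in P_5^*$. The equations of $X$ are linear in $\gamma\wedge\gamma$, $\beta\wedge\beta$ and $\beta\gamma$ \cite[(2.12)]{IST}, and all three vanish on this $7$-dimensional space. So $S^4\times\SU(2)$ has a parallelisation of type M. For explicit frames on products with $S^4$, see \cite{PV}.
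\end{ex}

\begin{ex}[circle quotients]\label{ex:circle}
In the type M parallelisations of $S^3\times S^3$ and $S^3\times S^4$ above, a Hopf circle acting on $S^3$ commutes with $\rho(V)$. Let it act on $E=M\times V$ trivially on $V$. It preserves the bracket, which is determined by the structure group, $\rho$ and $T$. The usual circle reduction then gives parallelisations of type IIA on $S^2\times S^3$ and $S^2\times S^4$. Compare \cite{IST}.
\end{ex}

\section{Quadratic relations among Killing vector fields}\label{sec:killing}

In this section, we first recall the skew-torsion holonomy theorem. Then we use it to split off the factors of a homogeneous space that carry a quadratic relation.

\begin{thm}[\cite{OR,Nagy}]\label{thm:skew}
Let $\fm$ be a Euclidean space and let $\fj\subset\so(\fm)$ act irreducibly. Suppose that there is a nonzero $3$-form $H$ on $\fm$ with $\iota_pH\in\fj$ for all $p\in\fm$. Then either $\fj=\so(\fm)$, or $\fj$ is simple and $\fm$ is its adjoint representation.
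\end{thm}

Let $\fk$ be a compact semisimple Lie algebra with simply connected group $K$. We identify $\fk^*$ with $\fk$ by an invariant inner product. Let $\fl\subset\fk$ be a subalgebra containing no nonzero ideal of $\fk$, and put $\fm=\fl^\perp$. We do not assume that $\fl$ generates a closed subgroup. The space of {\bf quadratic relations} is the $\fk$-module
\[
\cR=\{Q:\fk\to\fk\ \text{symmetric}\ :\ \langle Qp,p\rangle=0\ \text{ for all }p\in\Ad(K)\fm\}.
\]

\begin{thm}\label{thm:split}
There are decompositions into ideals
\[
\fk=\fk_1\oplus\dots\oplus\fk_t\oplus\fk',\qquad \fl=\fl_1\oplus\dots\oplus\fl_t\oplus\fl',
\]
with $\fl_i\subset\fk_i$ and $\fl'\subset\fk'$, such that
\begin{enumerate}
\item[\rm(i)] each $(\fk_i,\fl_i)$ is either a {\bf sphere pair} $(\so(p+1),\so(p))$ with $p\ge4$, or a {\bf group pair} $(\fc\oplus\fc,\ \mathrm{diagonal})$ with $\fc$ simple;
\item[\rm(ii)] $Q(\fk')=0$ for every $Q\in\cR$.
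\end{enumerate}
In particular, with $\fm_i=\fm\cap\fk_i$, every quadratic relation vanishes on $\fm_1\oplus\dots\oplus\fm_t\oplus\fk'$.
\end{thm}

\begin{proof}
The kernel of the action of $\fl$ on $\fm$ is an ideal of $\fk$, so this action is faithful. For $Q\in\cR$, polarization gives $Q(\fm)\subset\fl$. Put
\[
H_Q(p,x,q)=\langle[Qp,x],q\rangle,\qquad p,x,q\in\fm.
\]
This is skew in $x$ and $q$. Since $[\ad_x,Q]\in\cR$, we also have
\[
0=\langle[x,Qp],q\rangle-\langle[x,p],Qq\rangle=-H_Q(p,x,q)-H_Q(q,x,p).
\]
Thus $H_Q$ is a $3$-form.

\emph{The decomposition of $\fl$.} Let $\fj=\sum_{Q\in\cR}Q(\fm)$. It is an ideal of $\fl$, because $\cR$ and $\fm$ are $\fl$-modules. Choose an orthogonal decomposition $\fm=\fm_0\oplus\fm_1\oplus\dots\oplus\fm_t$, where $\fm_0$ is the space of $\fj$-fixed vectors and the other summands are irreducible under $\fj$.

For $p,x,q$ taken from these summands, $H_Q(p,x,q)$ vanishes unless $x$ and $q$ lie in the same $\fm_i$ with $i\ge1$. As $H_Q$ is alternating, it vanishes unless all three do. By faithfulness, $Q(\fm_0)=0$. Moreover, $\fl_i:=\sum_QQ(\fm_i)$ acts trivially on $\fm_k$ for $k\ne i$. Hence $\fj$ is the direct sum of the ideals $\fl_i$, and $\fl_i$ acts faithfully and irreducibly on $\fm_i$.

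Some $H_Q$ is nonzero on $\fm_i$, so Theorem \ref{thm:skew} applies. Either $(\fl_i,\fm_i)=(\so(p),\R^p)$ with $p\ge4$, or $\fl_i$ is simple and $\fm_i$ is its adjoint representation. The latter case includes $(\so(3),\R^3)$. In both cases $\fl_i$ is semisimple, and the only endomorphisms of the $\fl_i$-module $\fm_i$ are the real scalars. Let $\fl'$ be the orthogonal complement of $\fj$ in $\fl$. It commutes with $\fj$.

\emph{The decomposition of $\fk$.} Put $\fk_i=\fl_i\oplus\fm_i$. Its orthogonal complement is the sum of $\fl'$ and of all $\fl_k$ and $\fm_k$ with $k\ne i$. This is exactly the centralizer of $\fl_i$, so it is a subalgebra. It preserves $\fk_i$ and kills $\fl_i$. It therefore acts on $\fm_i$ by skew endomorphisms commuting with $\fl_i$, and these are zero. Thus $\fk_i^\perp$ is an ideal, and so is $\fk_i$. The complementary ideal to $\bigoplus\fk_i$ is $\fk'=\fl'\oplus\fm_0$.

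\emph{Proof of} (i). In the first case, the simply connected homogeneous space of $(\fk_i,\fl_i)$ is a compact Riemannian $p$-manifold with $p(p+1)/2$ independent Killing fields. So it is the round sphere.

In the second case write $\fl_i=\fc$ and $\fm_i=\fc\varepsilon$. Every equivariant map $\wedge^2\fc\to\fc$ is a multiple of the bracket, because the Casimir operator acts on the kernel of the bracket by twice its eigenvalue on $\fc$ \cite{Kostant}. Hence $\fk_i=\fc\otimes\R[\varepsilon]/(\varepsilon^2-a-b\varepsilon)$ for some $a,b\in\R$. The second factor is isomorphic to $\R\times\R$, to $\C$ or to the dual numbers. Only $\R\times\R$ gives a compact semisimple algebra, and it gives a group pair.

\emph{Proof of} (ii). The common kernel of all $Q\in\cR$ is an ideal of $\fk$ containing $\fm_0$. The orthogonal complement in $\fk'$ of the ideal generated by $\fm_0$ is an ideal contained in $\fl'$, so it is zero. Hence the common kernel contains $\fk'$.
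\end{proof}

\section{Compact realizations of Lie-Leibniz triples}\label{sec:structure}

In this section, we first use the invariant density to control the noncompact part of $\fa$. Then we combine this with Theorem \ref{thm:split} to obtain the sphere theorem.

Throughout, $\rho$ is a realization on a closed manifold $M$. Choose a Levi decomposition
\[
\fa=(\fk\oplus\fs)\ltimes\fr,
\]
where $\fr$ is the radical, $\fk$ is compact semisimple, and $\fs$ is semisimple without compact factors. The simply connected group $A=(K\times S)\ltimes R$ of $\fa$ acts transitively on $M$ and on its universal cover $\widetilde M$. Let $\h_x\subset\fa$ be the isotropy algebra at $x$. An ideal of $\fa$ contained in one $\h_x$ is contained in all of them, so it is zero.

\subsection{Transitive Lie algebras preserving a volume}

Consider the ideals $\fz=\fs+\fr$ and $\fz_1=\fs+[\fa,\fr]$. They satisfy $[\fa,\fz]\subset\fz_1$.

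\begin{lem}\label{lem:rec}
For every $x\in M$ we have $[\fz_1,\h_x]\subset\h_x$. Consequently $\h_x$ acts nilpotently on $\fz/(\fz\cap\h_x)$.
\end{lem}

\begin{proof}
Let $\xi\in\fa$ be $\ad$-nilpotent. Its flow preserves a finite measure of full support, so its recurrent points are dense. Let $x$ be one of them, and let $w$ span the top exterior power of $\h_x$ inside $\wedge\fa$. Along the flow, the isotropy algebra corresponds to the line through $e^{\pm t\,\ad_\xi}w$. This vector is polynomial in $t$. As $t\to\infty$ the line converges to the line of the leading coefficient, which is killed by $\ad_\xi$. By recurrence this limit is $\R w$, so $\xi$ normalizes $\h_x$. By continuity the same holds at every point.

The elements of $[\fa,\fr]$ are $\ad$-nilpotent, and $\fs$ is generated by $\ad$-nilpotent elements. This proves the first assertion. The second follows from $[\h_x,[\h_x,\fz]]\subset[\h_x,\fz_1]\subset\fz\cap\h_x$.
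\end{proof}

\begin{lem}\label{lem:l}
The image $\fl_x$ of $\h_x$ in $\fa/\fr=\fk\oplus\fs$ lies in $\fk$, and it contains no nonzero ideal of $\fk$.
\end{lem}

\begin{proof}
Suppose that $\fl_x$ contains a simple ideal of $\fk\oplus\fs$. Lift it to a simple subalgebra $\ff\subset\h_x$. Then $[\ff,\fa]\subset\ff+\fr$, so $\ff$ acts trivially on $\fa/(\h_x+\fz)$. It acts nilpotently on $(\h_x+\fz)/\h_x$ by Lemma \ref{lem:rec}. Being simple, it acts trivially on $\fa/\h_x$, that is, $[\ff,\fa]\subset\h_x$. Now $\fa$ is the sum of $[\ff,\fa]$ and the centralizer of $\ff$. So the subalgebra generated by $[\ff,\fa]$ is a nonzero ideal of $\fa$ inside $\h_x$, a contradiction.

By Lemma \ref{lem:rec}, $[\fs,\fl_x]\subset\fl_x\cap\fs$. Thus $\fl_x\cap\fs$ is an ideal, and it is zero by the first paragraph. So $\fl_x$ commutes with $\fs$ and lies in $\fk$.
\end{proof}

Let $K_S$ be a maximal compact subgroup of $S$. It is simply connected.

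\begin{pro}\label{pro:top}
There are a point $x\in M$, a closed connected subgroup $L_0\subset K$ with $[\fl_x,\fl_x]\subset\mathrm{Lie}(L_0)\subset\fl_x$, and a contractible manifold $B$, such that $\widetilde M$ is diffeomorphic to $K/L_0\times K_S\times B$. If $M$ is simply connected, then $\fs=0$, $B$ is a point and $K$ is transitive.
\end{pro}

\begin{proof}
The isotropy groups $H_y\subset A$ of points $y\in\widetilde M$ are connected, and $C=K\times K_S$ is a maximal compact subgroup of $A$. Every compact subgroup of $A$ is conjugate into $C$. So we can choose $y$ such that $L_0=C\cap H_y$ is a maximal compact subgroup of $H_y$. Then $L_0$ is connected, and the inclusion $C/L_0\to A/H_y=\widetilde M$ is a homotopy equivalence.

Let $x$ be the image of $y$ in $M$. By Lemma \ref{lem:l}, $H_y\subset K\ltimes R$. Hence $L_0\subset K$ and $\mathrm{Lie}(L_0)\subset\fl_x$. Each Levi subalgebra of $\h_x$ projects isomorphically onto $[\fl_x,\fl_x]$, so it is compact. One of them therefore lies in $\mathrm{Lie}(L_0)\subset\fk$, and this one equals $[\fl_x,\fl_x]$.

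At any point $y'\in\widetilde M$, the normal space to the $C$-orbit is a quotient of $\fz/(\fz\cap\mathrm{Lie}(H_{y'}))$, since $\fa=\fk+\fz$. The connected group $H_{y'}$ acts unipotently on the latter space by Lemma \ref{lem:rec}. So its compact subgroup $C\cap H_{y'}$ acts trivially. By the slice theorem, $B=\widetilde M/C$ is a manifold without boundary and $\widetilde M\to B$ is a fibre bundle with fibre $C/L_0$. The inclusion of the fibre is a homotopy equivalence, so $B$ is contractible and the bundle is trivial.

If $M$ is simply connected, the compact space $A/H_y$ maps onto $S$, so $\fs=0$. Moreover $B$ is closed and contractible, hence a point.
\end{proof}

\subsection{The sphere theorem}

Fix $x$ as in Proposition \ref{pro:top} and put $\fl=\fl_x$. By Lemma \ref{lem:l}, Theorem \ref{thm:split} applies to $(\fk,\fl)$, and we keep its notation. The surjection $V\to\fa\to\fk\oplus\fs$ identifies $\fk^*\oplus\fs^*$ with a subspace of $V^*$. Using $\fk^*\cong\fk$, put
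\[
\Sigma=\fm_1\oplus\dots\oplus\fm_t\oplus\fk'\oplus\fs^*\subset V^*.
\]

\begin{pro}\label{pro:null}
The subspace $\Sigma$ is null and contains $\fm=\fl^\perp$. In particular,
\begin{equation}\label{eq:ineq}
\sum_{i=1}^t\dim\fm_i+\dim\fk'+\dim\fs\le n(X).
\end{equation}
\end{pro}

\begin{proof}
The inclusion holds because $\fm_0\subset\fk'$. For $y\in M$, the null subspace $N_y$ is the annihilator of $\h_y$ in $\fa^*$. By Lemma \ref{lem:l} it contains $\fl_y^\perp\oplus\fs^*$. Hence $\Ad(k)\fm\oplus\fs^*$ is null for all $k\in K$. The spaces $\Ad(k)\fm$ span $\fk^*$, since $\fl$ contains no nonzero ideal.

Let $q$ be a quadratic form vanishing on $X$. It follows that the bilinear form of $q$ vanishes on $\fs^*\times(\fk^*\oplus\fs^*)$, and that $q|_{\fk^*}\in\cR$. By Theorem \ref{thm:split}, $q$ vanishes on $\Sigma$. Since $X$ is the zero set of these forms, $\Sigma\subset X$.
\end{proof}

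\begin{thm}\label{thm:sphere}
Let a Lie-Leibniz triple be realized on a closed manifold $M$ with respect to $X$. Then there is a diffeomorphism
\[
\widetilde M\cong S^{p_1}\times\dots\times S^{p_a}\times G/L\times B,
\]
where $p_j\ge4$, $G$ is a compact simply connected Lie group, $L$ is a closed connected subgroup, $B$ is contractible, and
\[
p_1+\dots+p_a+\dim G\le n(X).
\]
A closed simply connected manifold carries a realization of some triple with $\dim M=n(X)$ if and only if it is diffeomorphic to a product of spheres of dimension at least $4$ and a compact simply connected Lie group.
\end{thm}

\begin{proof}
The $\fl_i$ are semisimple, so they lie in $\mathrm{Lie}(L_0)$. Thus $L_0$ is the product of their groups and a closed connected subgroup $L$ of the factor $K'$ of $K$, with
\begin{equation}\label{eq:L}
[\fl',\fl']\subset\mathrm{Lie}(L)\subset\fl'.
\end{equation}
In $K/L_0$, a sphere pair contributes $S^p$, and a group pair contributes the simply connected group of $\fc$. Let $G$ be the product of these groups, $K'$ and $K_S$. The first assertion follows from Propositions \ref{pro:top} and \ref{pro:null}.

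If $M$ is simply connected, then $\fs=0$ and $B$ is a point, so
\begin{equation}\label{eq:dim}
\dim M+\dim L=\dim\Sigma\le n(X).
\end{equation}
When $\dim M=n(X)$, the group $L$ is trivial. The converse is Example \ref{ex:basic}.
\end{proof}

\section{Classification of Leibniz parallelisable spaces and applications}\label{sec:class}

In this section, we return to the setting of Section \ref{sec:exc}. We first treat arbitrary closed manifolds, and then we give the exact classification in the simply connected case. We keep the notation of Section \ref{sec:structure}. By Lemma \ref{lem:lift}, $\fk$ acts on $V$ through $\g$, and $\fk^*\subset\fa^*\subset V^*$ are submodules for the coadjoint action.

\subsection{Universal covers and gauge algebras}

\begin{thm}\label{thm:cover}
Let a closed manifold $M$ have a Leibniz parallelisation of type {\rm M}, {\rm IIA} or {\rm IIB}, with embedding tensor $T$.
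\begin{enumerate}
\item[\rm(i)] $\widetilde M$ is diffeomorphic to $F\times B$, where $B$ is contractible and $F$ is a point, a sphere $S^p$ with $2\le p\le7$, or one of
\[
S^2\times S^2,\quad S^2\times S^3,\quad S^3\times S^3,\quad S^2\times S^4,\quad S^3\times S^4.
\]
\item[\rm(ii)] The Levi factor of $T(V)$ is isomorphic to one of
\[
\so(8),\quad\so(7),\quad\so(6),\quad\so(5),\quad\so(5)\oplus\so(3),\quad\so(5)\oplus\sll_2(\R),\quad\sll_2(\C),
\]
or to $\fb\oplus\fb'$ with $\fb,\fb'\in\{0,\ \so(3),\ \so(4),\ \sll_2(\R)\}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Apply Theorem \ref{thm:sphere} with $n(X)\le7$. There is at most one $p_j$, and $G$ is trivial, $\SU(2)$ or $\SU(2)^2$. If a sphere and a nontrivial $G$ both occur, they are $S^4$ and $\SU(2)$. The spaces $\SU(2)/L$ are $S^3$, $S^2$ and a point. A closed connected subgroup of $\SU(2)^2$ is a product, a diagonal $\SU(2)$, or a circle. A diagonal gives $S^3$. A circle gives a simply connected spin $5$-manifold with $H_2=\mathbb Z$, which is $S^2\times S^3$ by Smale's classification \cite{Smale}.

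(ii) By Proposition \ref{pro:real} the Levi factor is $\fk\oplus\fs$. In \eqref{eq:ineq}, a sphere pair with algebra $\so(p+1)$ contributes $p$, and a group pair contributes $\dim\fc$. Any other simple factor contributes its dimension. The simple real Lie algebras of dimension at most $7$ are $\so(3)$, $\sll_2(\R)$ and $\sll_2(\C)$. This leaves the stated list and one more case, namely $\fk=\so(5)\oplus\su(2)\oplus\su(2)$ and $\fl=\so(4)\oplus\so(3)$, with $\so(3)$ diagonal.

In that case $n=7$, and $\fm=\R^4\oplus\R^3$ is an $\fl$-stable subspace of type M. By (S2), as $\fl$-modules,
\[
V\cong2(\fm\oplus\wedge^2\fm)=2(\R^4\oplus\wedge^2\R^4)\ \oplus\ 2(\R^4\oplus\R\oplus\R)\otimes\R^3 .
\]
Suppose that $W\otimes W_1\otimes W_2$ is an irreducible $\fk$-summand of $V\otimes\C$ with $W_1$ and $W_2$ both nontrivial. The diagonal acts on $V$ with spins $0$ and $1$ only, so $\dim W_1=\dim W_2=2$ and both spins occur in $W_1\otimes W_2$. Comparing the two terms above shows that $W|_{\so(4)}$ is a multiple of $\C^4$. This is impossible, since an irreducible $\so(5)$-module with weights in the root lattice has a zero weight.

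Hence $x_1x_2=0$ on $V$ for elements $x_1,x_2$ of the two copies of $\su(2)$. So $\tr(x_1+x_2)^k=\tr x_1^k+\tr x_2^k$ for $k=2,4$. The invariants of $\mathfrak e_7$ have no generator in degree $4$, so $\tr x^4=\kappa(\tr x^2)^2$ on $V$, where $\kappa\ne0$. Together these give $\tr x_1^2\cdot\tr x_2^2=0$. This is false for nonzero $x_1,x_2$, because $\fk$ is compact and acts faithfully.
\end{proof}

\begin{cor}
An embedding tensor whose gauge algebra has one of $\su(3)$, $\mathfrak g_2$, or $\so(p,q)$ with $p,q\ge1$ and $p+q\ge5$, as a simple Levi summand does not come from a Leibniz parallelisation of any closed manifold.
\end{cor}

\subsection{The simply connected case}

\begin{thm}\label{thm:class}
Let $M$ be closed and simply connected. Then $M$ has a Leibniz parallelisation, for some $3\le n\le7$,
\begin{enumerate}
\item[\rm(i)] of type {\rm M} if and only if it is diffeomorphic to $S^3$, $S^4$, $S^3\times S^3$, $S^3\times S^4$ or $S^7$;
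\item[\rm(ii)] of type {\rm IIA} if and only if it is diffeomorphic to $S^2$, $S^3$, $S^4$, $S^2\times S^3$, $S^2\times S^4$, $S^3\times S^3$ or $S^6$;
\item[\rm(iii)] of type {\rm IIB} if and only if it is diffeomorphic to $S^3$, $S^5$ or $S^3\times S^3$.
\end{enumerate}
\end{thm}

\begin{proof}
Existence is given by Examples \ref{ex:known}, \ref{ex:34} and \ref{ex:circle}. Conversely, by \eqref{eq:dim}, $L$ is trivial in type M and $\dim L\le1$ in types IIA and IIB. As in the proof of Theorem \ref{thm:cover}(i), the candidates are
\[
\begin{array}{ll}
L\text{ trivial}:& S^3,\ S^4,\ S^5,\ S^6,\ S^7,\ S^3\times S^3,\ S^3\times S^4,\\[2pt]
L\text{ a circle}:& S^2,\ S^2\times S^3,\ S^2\times S^4.
\end{array}
\]
Dimension $7$ occurs only in type M. If $M\cong S^p$ with $p\ge4$, then $(\fk,\fl)$ is a single sphere pair. In that case $N_x=\fm=y\wedge\R^{p+1}$, where $y$ is the vector fixed by $\fl$, because $\fm\subset N_x$ and both have dimension $p$. Four exclusions remain.

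\emph{$S^5$ and $S^6$ in type {\rm M}.} Here $n=p<\dim\fk$, so $\fk^*$ is not null. Hence $\cQ$ restricts to a nonzero $\fk$-module of quadratic forms on $\wedge^2\R^{p+1}$ vanishing on all decomposable bivectors. The space of all such forms is the space $\wedge^4\R^{p+1}$ of Pl\"ucker relations. It is irreducible, of dimension $15$ for $p=5$ and $35$ for $p=6$. But $\dim\cQ$ is $10$ and $27$ respectively.

\emph{$S^5$ in type {\rm IIA}.} Here $n=6$. The subspace $\fm$ lies in a subspace of type M, which is unique by (S1) and therefore $\fl$-stable. Write it as $\fm\oplus\R z$ with $z$ fixed by $\fl=\so(5)$. By (S2),
\[
V^*|_\fl\cong\wedge^2\R^5\oplus3\R^5\oplus2\R .
\]
So a $\fk$-stable complement to $\fk^*$ restricts to $2\R^5\oplus2\R$. The irreducible complex $\so(6)$-modules of dimension at most $12$ have dimension $1$, $4$, $6$ or $10$, and those of dimension $4$ and $10$ stay irreducible under $\so(5)$. Hence
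\[
\cQ\cong V^*\cong\wedge^2\R^6\oplus2\R^6
\]
as $\fk$-modules. The vector $z$ generates a submodule $Y\cong\R^6$, in which it corresponds to $y$.

The module $S^2Y^*$ has irreducible summands of dimensions $1$ and $20$, so $\cQ$ vanishes on $Y$. The module $\wedge^2\R^6\otimes\R^6$ contains no copy of $\wedge^2\R^6$ and exactly one copy of $\R^6$. So the mixed terms of $\cQ$ on $\fk^*\times Y$ are either zero or the components of the contraction $(\beta,w)\mapsto\beta w$. They vanish on $\fm\times\{z\}$, while $(y\wedge v)y\ne0$ for $0\ne v\perp y$. So they are zero. Then $\fm\oplus Y$ is null of dimension $11$, contradicting (S1).

\emph{$S^4$ and $S^6$ in type {\rm IIB}.} The algebra $\fl=\so(p)$ stabilizes $\fm$, and it has no nonzero homomorphism to $\sll_2(\R)$. By (S3), $V^*|_\fl$ is a sum of odd exterior powers of $\R^p$. Since $p$ is even, $-1\in\SO(p)$, and it acts on $V^*$ as $-1$. But it acts as $+1$ on the summand $\wedge^2\R^p$ of $\fk^*\subset V^*$.

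\emph{$L$ a circle in type {\rm IIB}.} By \eqref{eq:dim}, $\Sigma$ has dimension $n$ and is of type M. The subspace $N_x$ is maximal null of dimension $n-1$, so it is not contained in $\Sigma$. Both contain $\fm$. Hence $\dim\fm\le n-2$, that is, $\dim\fl'\ge2$. By \eqref{eq:L}, $\fl'$ is abelian. Together with \eqref{eq:ineq}, this forces $\fk=\fk'=\su(2)\oplus\su(2)$ and $n=6$, with $\fl$ a Cartan subalgebra and $\Sigma=\fk^*$.

Since $\fk$ stabilizes $\Sigma$, (S2) gives a $\fk$-equivariant decomposition $V^*=\fk^*\oplus\wedge^2\fk\oplus\wedge^5\fk$ in which
\[
N_x=\fm\oplus\wedge^2\fl .
\]
The line $\wedge^2\fl$ generates the irreducible $9$-dimensional module $\su(2)\otimes\su(2)$, which thus lies in $\fa^*$. Restriction of linear forms from $\fa$ to its subalgebra $\fk$ is equivariant, so it kills this module. Hence a nonzero covector at $x$ annihilates all the vector fields in $\fk$. This contradicts the transitivity of $K$ in Proposition \ref{pro:top}.
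\end{proof}

A parallelisation lifts to any covering space, so we obtain the following consequence.

\begin{cor}
The Aloff--Wallach spaces, the Stiefel manifold $V_2(\R^5)$, the Berger space $\SO(5)/\SO(3)$, the product $S^2\times S^5$, and their finite quotients have no Leibniz parallelisation of type {\rm M}. The space $T^{1,1}\cong S^2\times S^3$ and its finite quotients have none of type {\rm IIB}.
\end{cor}

\begin{rmk}
Theorem \ref{thm:class} classifies the manifolds. One manifold may carry several embedding tensors; for example, those on $S^6$ depend on the Romans mass \cite{CFPSW}. Theorem \ref{thm:cover} does not classify the possible fundamental groups, which include the cocompact lattices in simply connected Lie groups of dimension at most $7$. Finally, if $T$ is allowed to take values in $\g\oplus\R$, there need not be an invariant density, and Lemma \ref{lem:rec} no longer applies. We make no claim about that case.
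\end{rmk}

\end{document}
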